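# A Short Proof of Blass's Bounds for the Specker–Eda Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blass proved that the least size of a subgroup of $\mathbb Z^\omega$ exhibiting the Specker phenomenon lies between the additivity of Lebesgue measure and the bounding number. We give a short direct proof of each bound. The upper bound needs only one recursion and the triangle inequality. The lower bound needs no structure theory for subgroups of $\mathbb Z^\omega$. We also recover the sharper statements about binding subgroups.

## Introduction

Let $\Pi=\mathbb Z^\omega$, with standard unit vectors $e_n$. By a theorem of Specker [9], a homomorphism $\Pi\to\mathbb Z$ is non-zero on only finitely many $e_n$. More generally, a group $G$ *exhibits the Specker phenomenon* if it contains linearly independent elements $a_0,a_1,\dots$, called *witnesses*, such that each homomorphism $G\to\mathbb Z$ is non-zero on only finitely many of them. The Specker–Eda number $\mathfrak{se}$ is the least cardinality of a subgroup of $\Pi$ with this property. Eda [7] showed that ZFC does not decide whether $\mathfrak{se}=2^{\aleph_0}$. The main theorem of Blass [3] is that
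$$\mathbf{add}(L)\le\mathfrak{se}\le\mathfrak b .$$
Sharper upper bounds were found by Brendle [4] and by Brendle and Shelah [5]. Their arguments build on Blass's proof, and we know of no later proof that replaces it. Our purpose is to give a simpler one.

For the upper bound, Blass takes the pure closure of a family of rapidly growing sequences. He then uses size estimates to turn two congruences into equations, which he subtracts. We generate a group from solutions of $z_n=f(n)(e_n+z_{n+1})$, and we read a bound for $f$ directly from the images of these equations. Nested equations of this kind go back to Higman [8], and estimating their images by a norm is Dudley's method [6]. The idea of taking the multipliers from an unbounded family comes from [3], where ideas of Eda are credited. What makes the argument short is an estimate valid for every monotone $f$, whatever its rate of growth.

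For the lower bound, Blass passes from the Specker phenomenon to binding groups, then to weakly $\Sigma$-binding groups, then to linear predictors, and finally to slaloms [3, Theorems 6, 4, 10, 12]. The hardest step puts a subgroup of $\Pi$ into a normal form by composing infinitely many automorphisms. We keep his dimension count for slaloms and dispense with the intermediate notions. Instead of normalizing the witnesses, we choose coordinates that are linearly independent on them.

Section 1 recalls the two cardinals and the one result we quote, Bartoszyński's slalom theorem, which [3] also quotes. Sections 2 and 3 contain the whole proof of the main theorem. Section 4 is a supplement, treating the cardinals that Blass associated with binding.

## Terminology and Notation

All groups are abelian, and "almost all" means all but finitely many. The subgroup of $\Pi$ generated by the $e_n$ is $\Sigma$. For $t\in\Sigma$ and $x\in\Pi$ we put $\langle t,x\rangle=\sum_i t(i)x(i)$. We write $x{\restriction}m$ for $(x(0),\dots,x(m-1))$. A group is *torsionless* if its homomorphisms to $\mathbb Z$ separate its elements. The coordinate projections show that every subgroup of $\Pi$ is torsionless.

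## 1. Two Cardinal Characteristics

A family $\mathcal B$ of functions $\omega\to\omega$ is *bounded* if there is one function $g$ such that each $f\in\mathcal B$ satisfies $f(n)\le g(n)$ for almost all $n$. The cardinal $\mathfrak b$ is the least size of an unbounded family. Replacing each $f$ by $n\mapsto 2+\max_{i\le n}f(i)$, we may take such a family to consist of non-decreasing functions with values at least $2$.

The cardinal $\mathbf{add}(L)$ is the least number of Lebesgue null sets whose union is not null. Both cardinals are uncountable. We use $\mathbf{add}(L)$ only through the following result.

**Slalom Theorem** (Bartoszyński [1, 2]). *Let $A$ be countable, and let $\mathcal F$ be a family of fewer than $\mathbf{add}(L)$ functions $\omega\to A$. There are sets $s(k)\subseteq A$ with $|s(k)|\le(k+1)^2$ such that each $f\in\mathcal F$ satisfies $f(k)\in s(k)$ for almost all $k$.*

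## 2. Producing the Specker Phenomenon

**Theorem 1.** *Some group $G$ of cardinality $\mathfrak b$, with $\Sigma\subseteq G\subseteq\Pi$, exhibits the Specker phenomenon with the $e_n$ as witnesses.*

*Proof.* Let $\mathcal B$ be an unbounded family of size $\mathfrak b$, consisting of non-decreasing functions with values at least $2$. For $f\in\mathcal B$ and $n\in\omega$, put
$$z^f_n=\bigl(\underbrace{0,\dots,0}_{n},\ f(n),\ f(n)f(n+1),\ f(n)f(n+1)f(n+2),\ \dots\bigr),$$
so that
$$z^f_n=f(n)\,\bigl(e_n+z^f_{n+1}\bigr).\tag{1}$$
Let $G$ be generated by all the $e_n$ and $z^f_n$. Since $z^f_0$ determines $f$, we have $|G|=\mathfrak b$.

Let $h:G\to\mathbb Z$ be a homomorphism, and put $c_n=h(e_n)$. Fix $f\in\mathcal B$ for the moment, and put $u_n=h(z^f_n)$. By (1),
$$u_n=f(n)\,(c_n+u_{n+1}).\tag{2}$$
Thus $|u_{n+1}|\le|u_n|+|c_n|$, and so $|u_n|\le|u_0|+\sum_{i<n}|c_i|$ for all $n$.

Suppose $c_m\ne0$. By (2), $u_m$ and $u_{m+1}$ are not both zero, and they are multiples of $f(m)$ and $f(m+1)$ respectively. So one of them has absolute value at least $f(m)$. Therefore
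$$f(m)\le|u_0|+\sum_{i\le m}|c_i|\qquad\text{whenever }c_m\ne0.\tag{3}$$

Now assume that infinitely many $c_m$ are non-zero. Let $n^+$ be the least $m\ge n$ with $c_m\neq0$, and define
$$g(n)=n+\sum_{i\le n^+}|c_i| .$$
By (3), $f(n)\le f(n^+)\le g(n)$ for all $n\ge|u_0|$. But $g$ does not depend on $f$, so it bounds $\mathcal B$, a contradiction. ∎

## 3. Avoiding the Specker Phenomenon

**Definition.** A set $X\subseteq\Pi$ is *thin* if there are non-zero $t_0,t_1,\ldots\in\Sigma$, not necessarily distinct, such that each $x\in X$ satisfies $\langle t_k,x\rangle=0$ for almost all $k$.

This is a variant of Blass's linear prediction. The next proof is the dimension count from [3, Theorem 12].

**Proposition 2.** *Every $X\subseteq\Pi$ with $|X|<\mathbf{add}(L)$ is thin.*

*Proof.* Put $m_k=(k+1)^2+1$, and apply the Slalom Theorem to the functions $k\mapsto x{\restriction}m_k$, for $x\in X$. The resulting set $s(k)$ contains fewer than $m_k$ vectors of $\mathbb Z^{m_k}$, so some non-zero $t_k\in\mathbb Z^{m_k}$ is orthogonal to all of them. Extended by zeros, the $t_k$ show that $X$ is thin. ∎

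**Theorem 3.** *No torsionless group of cardinality less than $\mathbf{add}(L)$ exhibits the Specker phenomenon.*

*Proof.* Suppose that $G$ is such a group and has witnesses $a_n$. They generate a subgroup $H$ of infinite rank.

There are homomorphisms $p_0,p_1,\ldots:G\to\mathbb Z$ whose restrictions to $H$ are linearly independent over $\mathbb Q$. Otherwise finitely many restrictions would span all the others. As $G$ is torsionless, these finitely many would embed $H$ in some $\mathbb Z^d$, which is impossible. Let $p=(p_i)_{i\in\omega}:G\to\Pi$.

By Proposition 2, $p(G)$ is thin. Take $t_k$ as in the definition, and put $\varphi_k(x)=\langle t_k,p(x)\rangle$. Since $t_k\neq0$ and the $p_i$ are independent on $H$, these homomorphisms $G\to\mathbb Z$ have the following properties.

- (a) No $\varphi_k$ vanishes identically on $H$.
- (b) Each $x\in G$ satisfies $\varphi_k(x)=0$ for almost all $k$.

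Let $S_k=\{n\mid\varphi_k(a_n)\ne0\}$. This set is non-empty by (a), and it is finite because the $a_n$ are witnesses. By (b), each $n$ lies in only finitely many $S_k$, so each $S_k$ meets only finitely many others. We can therefore choose an infinite $K\subseteq\omega$ such that the $S_k$ with $k\in K$ are pairwise disjoint. (The same selection is used in [3, Theorem 1].) By (b),
$$h=\sum_{k\in K}\varphi_k$$
is a well-defined homomorphism $G\to\mathbb Z$. If $k\in K$ and $n\in S_k$, then $h(a_n)=\varphi_k(a_n)\ne0$. So $h$ is non-zero on infinitely many witnesses, a contradiction. ∎

Theorems 1 and 3 together are Blass's theorem.

**Corollary 4.** $\mathbf{add}(L)\le\mathfrak{se}\le\mathfrak b$. ∎

## 4. Binding Subgroups

Blass proved his lower bound for several cardinals below $\mathfrak{se}$ as well. We recover these statements here.

**Definition** ([3]). A group $G$ *binds* a subgroup $H$ if the image of $H$ has finite rank under every homomorphism from $G$ to a free group. A torsionless group is *binding* if it binds a subgroup of infinite rank, and *self-binding* if it has infinite rank and binds itself. A group $G$ with $\Sigma\subseteq G\subseteq\Pi$ is *weakly $\Sigma$-binding* if the image of $\Sigma$ has finite rank under every endomorphism of $\Pi$ that carries $G$ into $\Sigma$.

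Let $\lambda$ be the least size of a subset of $\Pi$ that is not thin. The proof of Theorem 3 used the size of $G$ only to make $p(G)$ thin. Hence $\lambda$ exists and
$$\mathbf{add}(L)\le\lambda\le\mathfrak{se}\le\mathfrak b .$$

The cardinals in the next theorem form a chain of inequalities in [3, Corollary 8]. Their equality is due to Brendle and Shelah [5], who prove it by way of the evasion number. In Case 2 below we use essentially their group, but a determinant replaces their predictors.

**Theorem 5.** *Each of the following cardinals equals $\lambda$:*

1. *the least size of a weakly $\Sigma$-binding group,*
2. *the least size of a binding group,*
3. *the least size of a self-binding group,*
4. $\mathfrak{se}$.

*Proof.* Let $G$ be torsionless with $|G|<\lambda$, and let $H\subseteq G$ have infinite rank. Construct $\varphi_k$ satisfying (a) and (b) as in Theorem 3. By (b), $\Phi=(\varphi_k)_{k\in\omega}$ maps $G$ into $\Sigma$. By (a), $\Phi(H)$ has infinite rank, since a finite rank subgroup of $\Sigma$ vanishes at almost all coordinates. So $G$ is not binding, and hence not self-binding. If $\Sigma\subseteq G\subseteq\Pi$ and $H=\Sigma$, we can take the $p_i$ to be the coordinate projections. Then $\Phi$ extends to an endomorphism of $\Pi$, so $G$ is not weakly $\Sigma$-binding. Thus all four cardinals are at least $\lambda$.

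For the reverse inequalities, it suffices to find $G$ of size $\lambda$, with $\Sigma\subseteq G\subseteq\Pi$, such that
$$\text{every homomorphism }G\to\mathbb Z\text{ has the form }\langle c,\cdot\,\rangle\text{ with }c\in\Sigma.\tag{4}$$
Indeed, such a $G$ exhibits the Specker phenomenon with witnesses $e_n$. Suppose a homomorphism from $G$ to a free group had an image of infinite rank. Then infinitely many of its components would be non-zero, and by (4) a sequence of them would satisfy (a) and (b) with $H=\Sigma$. The last paragraph of the proof of Theorem 3 rules this out. So $G$ is self-binding, and therefore also binding and weakly $\Sigma$-binding.

*Case 1: $\lambda=\mathfrak b$.* Take $G$ from Theorem 1. Given $h:G\to\mathbb Z$, the sequence $c=(h(e_n))_n$ lies in $\Sigma$, and $h'=h-\langle c,\cdot\,\rangle$ vanishes on $\Sigma$. By (1), $h'(z^f_n)$ is divisible by $f(n)\cdots f(j)$ for every $j\ge n$, so it is zero. Hence $h'=0$, which proves (4).

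*Case 2: $\lambda<\mathfrak b$.* Take a set $X$ of size $\lambda$ that is not thin. We may assume that it contains every $e_j$. Choose a non-decreasing $g$ with $g(i)\ge i$ such that each $x\in X$ satisfies $|x(i)|\le g(i)$ for almost all $i$. Choose integers $q_i>(i+1)!\,g(i)^{i+1}$, and put $Q_j=q_0\cdots q_j$. For $x\in X$, define $y_x\in\Pi$ by $y_x(j)=Q_j\,x(j)$. Let $G$ consist of the elements of $\Pi$ that have a non-zero integer multiple in the group generated by $\Sigma$ and the $y_x$. Then $|G|=\lambda$.

Let $h:G\to\mathbb Z$, and put $c_j=h(e_j)$. The element $y_x-\sum_{j<i}Q_jx(j)e_j$ is divisible by $q_i$ in $\Pi$, hence in $G$. So the vector $(u,v)=(h(y_x),\,x{\restriction}i)\in\mathbb Z^{i+1}$ satisfies
$$u\equiv\sum_{j<i}Q_jc_j\,v(j)\pmod{q_i}.\tag{5}$$
For fixed $x$ and almost all $i$, its entries have absolute value at most $g(i)$.

Consider all solutions $(u,v)\in\mathbb Z^{i+1}$ of (5) whose entries obey this bound. The determinant of any $i+1$ of them is divisible by $q_i$, by a column operation. It is also smaller than $q_i$ in absolute value, so it vanishes. These solutions therefore lie in a rational hyperplane. Thus there are non-zero pairs $(r_i,t_i)\in\mathbb Z\times\Sigma$ such that each $x\in X$ satisfies
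$$r_i\,h(y_x)+\langle t_i,x\rangle=0\qquad\text{for almost all }i.\tag{6}$$

Suppose that, for every $k$, two of the pairs with indices $i\ge k$ were linearly independent. Some integer combination of those two would be $(0,t'_k)$ with $t'_k\ne0$, and by (6) the $t'_k$ would make $X$ thin. Hence almost all the pairs are proportional to a single non-zero pair $(r,t)$, and
$$r\,h(y_x)+\langle t,x\rangle=0\qquad\text{for all }x\in X.$$
Here $r\neq0$, since otherwise the constant sequence $t$ would make $X$ thin. Taking $x=e_j$ gives $t(j)=-rQ_jc_j$. So $c=(c_j)_j$ lies in $\Sigma$, and $h(y_x)=\langle c,y_x\rangle$ for all $x\in X$. Now $h$ and $\langle c,\cdot\,\rangle$ agree on $\Sigma$ and on all the $y_x$, hence on $G$. This proves (4). ∎

## References

Theorem numbers cited from [3] are those of its arXiv version.

1. T. Bartoszyński, *Additivity of measure implies additivity of category*, Trans. Amer. Math. Soc. **281** (1984), 209–213.
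2. T. Bartoszyński, *Combinatorial aspects of measure and category*, Fund. Math. **127** (1987), 225–239.
3. A. Blass, *Cardinal characteristics and the product of countably many infinite cyclic groups*, J. Algebra **169** (1994), 512–540; arXiv:math/9209203.
4. J. Brendle, *Evasion and prediction — the Specker phenomenon and Gross spaces*, Forum Math. **7** (1995), 513–541; arXiv:math/9309204.
5. J. Brendle and S. Shelah, *Evasion and prediction II*, J. London Math. Soc. **53** (1996), 19–27; arXiv:math/9407207.
6. R. M. Dudley, *Continuity of homomorphisms*, Duke Math. J. **28** (1961), 587–594.
7. K. Eda, *A note on subgroups of $\mathbb Z^N$*, in Abelian Group Theory, Lecture Notes in Math. **1006**, Springer, 1983, 371–374.
8. G. Higman, *Unrestricted free products, and varieties of topological groups*, J. London Math. Soc. **27** (1952), 73–81.
9. E. Specker, *Additive Gruppen von Folgen ganzer Zahlen*, Portugaliae Math. **9** (1950), 131–140.
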